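\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\hull#1{\langle#1\rangle}
\def\cd{\mathrm{cd}}
\def\cf{\operatorname{cf}}
\def\dom{\operatorname{dom}}
\def\Hom{\operatorname{Hom}}
\def\Q{\mathbb Q}
\def\res{\mathord{\upharpoonright}}

\begin{document}

\title[Gaps in Density Spectra]{Gaps in the Density Spectra of Countably Tight Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cd(G)$ be the set of densities of the infinite closed subgroups of a
topological group $G$. Peng and Zhou asked whether $\cd(G)$ is an interval of
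cardinals for every countably compact group of countable tightness, and whether
$\mathbf{ZFC}$ proves this for $\omega$-bounded groups of countable tightness.
We show that both statements are independent of $\mathbf{ZFC}$, the second
relative to large cardinals. From two supercompact cardinals we obtain a model
with an $\omega$-bounded Fr\'echet--Urysohn group whose spectrum omits every
singular cardinal in an arbitrarily long interval below its density. In the
Cohen model we construct a countably compact group of countable tightness whose
spectrum consists exactly of the regular cardinals up to $\mathfrak c$. Under
$\mathbf{GCH}$, no group of countable tightness has a gap in its spectrum.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Passing to a closed subgroup cannot raise the density of a locally compact group
\cite{CIt}, but it can raise the density of a pseudocompact group \cite{LMT}.
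To record all the values that occur, Peng and Zhou \cite{PZ} introduced the
following invariant.

\begin{definition}
The \emph{closed density spectrum} of an infinite topological group $G$ is
\[
\cd(G)=\{d(L):L\text{ is an infinite closed subgroup of }G\}.
\]
\end{definition}

The basic problem is to decide when this set has no gaps. For compact groups it
is settled by the theorem of Hern\'andez, Hofmann, and Morris on weights of
closed subgroups \cite{HHM}, and the answer depends only on cardinal arithmetic.
For groups of countable tightness, it is shown in \cite{PZ} that a gap can occur
only at a singular cardinal. If the group is also $\omega$-bounded, then no gap
occurs at $\aleph_\omega$ or at a strong limit cardinal, and Shelah's Strong
Hypothesis $\mathbf{SSH}$ rules out gaps altogether \cite[Theorem~3]{PZ}. That
paper ends with the following problem.

\begin{question}[{\cite[Question~3.19]{PZ}}]\label{Q}
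Let $G$ be an infinite group of countable tightness.
\begin{enumerate}
\item Must $\cd(G)$ be an interval if $G$ is countably compact?
\item Does $\mathbf{ZFC}$ prove that $\cd(G)$ is an interval if $G$ is
$\omega$-bounded?
\end{enumerate}
\end{question}

We settle both parts. Our main result shows that the $\mathbf{SSH}$ theorem
cannot be proved in $\mathbf{ZFC}$, provided that supercompact cardinals are
consistent.

\begin{thmA}\label{ThA}
Let $\rho<\kappa$ be supercompact cardinals, and let $\mu>\kappa^{+\omega}$ be
regular with $\mu^\kappa=\mu$. There is a forcing extension, preserving all
cardinals $\geq\kappa$, in which $\mathbf{CH}$ holds and some $\omega$-bounded
Fr\'echet--Urysohn Boolean group $G$ satisfies
\[
\cd(G)=[\omega,\kappa]\cup\{\theta:\kappa<\theta\leq\mu,\ \theta\text{ is regular}\}.
\]
In particular, $d(G)=\mu$ and $\kappa^{+\omega}\notin\cd(G)$.
\end{thmA}

Some large cardinal assumption is necessary here, since any such group refutes
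$\mathbf{SSH}$, and the failure of $\mathbf{SSH}$ has large cardinal strength.
For countably compact groups no such assumption is needed, and the spectrum can
be as small as countable tightness permits.

\begin{thmA}\label{ThB}
Let $\mu$ be regular with $\mu^\omega=\mu$. After adding $\mu$ Cohen reals, there
is a countably compact Boolean group $H$ of countable tightness such that
$\cd(H)$ is the set of all infinite regular cardinals $\leq\mu$.
\end{thmA}

In the opposite direction, a small change in an argument of \cite{PZ} removes
all compactness assumptions under a condition on cardinal exponentiation.

\begin{thmA}\label{ThC}
Assume that $\lambda^\omega<\tau$ whenever $\tau$ is singular and $\lambda<\tau$,
as is the case under $\mathbf{GCH}$. Then $\cd(G)$ is an interval for every
infinite topological group $G$ of countable tightness.
\end{thmA}

Thus the statement in Question~\ref{Q}(1) is independent of $\mathbf{ZFC}$, and
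so is its $\omega$-bounded version, relative to two supercompact cardinals.

Both examples come from one generic group, described in Section~\ref{s2}. It is
built in $\mu$ levels, and a sufficiently large set of elements above a given
level topologically generates almost everything below that level. This makes
the density of a large closed subgroup equal to the cofinality of a set of
levels, and hence regular. The construction combines two earlier ideas: the
finally dense sets in the countably compact group of Hajnal and Juh\'asz
\cite{HJ}, and the generic left-separated spaces of countable tightness of
Juh\'asz and Shelah \cite{JS}.

The main difficulty is $\omega$-boundedness. In an $\omega$-bounded group of
countable tightness, separable subgroups are metrizable, so the generic behavior
must be invisible on countable sets and yet be witnessed by convergent
sequences. In Section~\ref{s3} we build the group at $\kappa$ and choose a normal
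measure whose limits stay inside the group and reduce open covers of its dual.
Prikry forcing and a collapse of $\rho$ then make the dual Lindel\"of. Master
conditions and the prescription of values of Cohen functions are standard tools
\cite{Cu}; the new step is the choice of the measure in Lemma~\ref{measure}.
Section~\ref{s4} proves Theorem~\ref{ThB}.

\subsection{Notation and Terminology}

All topological groups are Hausdorff, and intervals are intervals of cardinals.
A space is \emph{$\omega$-bounded} if its countable subsets have compact
closures. A \emph{$P$-group} is a topological group in which $G_\delta$-sets are
open.

We write $2$ for the two-element group. Abelian groups are written additively,
and $\hull T$ is the subgroup generated by $T$. For subgroups $N,N'$ of an
abelian group, $|N':N|$ denotes the index of $N\cap N'$ in $N'$. For
$S\subseteq\mu$, we identify $2^S$ with the subgroup of $2^\mu$ consisting of
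the functions that vanish outside $S$.

In forcing, $p\leq q$ means that $p$ is stronger. We refer to \cite{Ka} for large
cardinals and to \cite{Gi} for Prikry forcing.

\subsection{Some Lemmas}

We first recall the result on regular cardinals.

\begin{lemma}[{\cite[Corollary~3.11]{PZ}}]\label{regular}
If $G$ has countable tightness and $\tau\leq d(G)$ is an infinite regular
cardinal, then $\tau\in\cd(G)$.
\end{lemma}

The next lemma follows the proof of \cite[Proposition~3.14]{PZ}, with the weight
bound for separable spaces in place of metrizability.

\begin{lemma}\label{singular}
Let $G$ have countable tightness, and let $\tau\leq d(G)$ be singular. If
$\lambda^\omega<\tau$ for all $\lambda<\tau$, then $\tau\in\cd(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{regular}, there are closed subgroups $L_i$, $i<\cf\tau$, whose
densities are smaller than $\tau$ and cofinal in $\tau$. The closed subgroup $K$
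that they generate has density at most $\tau$. Suppose that $K$ has a dense
subset $D$ of size $\lambda<\tau$. Then $K$ is the union of the closures of the
countable subsets of $D$, and each of these closures has weight at most
$\mathfrak c$. Hence $d(L_i)\leq\lambda^\omega<\tau$ for all $i$, a
contradiction.
\end{proof}

Applied to closed subgroups, these two lemmas prove Theorem~\ref{ThC}.

Let $A$ be a Boolean topological group, and let $G$ be the group of continuous
homomorphisms $A\to2$ with the topology of pointwise convergence. For
$T\subseteq G$, let $T^\perp\leq A$ be the intersection of the kernels of the
members of $T$. By linear algebra on the finite subgroups of $A$, the closure of
$\hull T$ consists of the elements of $G$ that vanish on $T^\perp$. Therefore,
for every infinite closed subgroup $L$ of $G$,
\begin{equation}\label{density}
d(L)=\min\{|T|+\omega:T\subseteq L,\ T^\perp=L^\perp\}.
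\end{equation}

\begin{lemma}\label{dual}
If $A$ is a Lindel\"of $P$-group, then $G$ is $\omega$-bounded and
Fr\'echet--Urysohn.
\end{lemma}

\begin{proof}
If $T\subseteq G$ is countable, then $T^\perp$ is open and so has countable
index. Thus $\overline{\hull T}\cong\Hom(A/T^\perp,2)$ is compact and
metrizable. All finite powers of a Lindel\"of $P$-space are Lindel\"of \cite{No}.
By the Arhangel'skii--Pytkeev theorem \cite[Theorem~II.1.1]{Ar}, $C_p(A)$ has
countable tightness, and so does its subspace $G$. Since countable subsets of
$G$ have metrizable closures, $G$ is Fr\'echet--Urysohn.
\end{proof}

\section{A Generic Boolean Group}\label{s2}

In this section, $\kappa$ is either $\omega$ or an inaccessible cardinal, and
$\mu$ is regular with $\mu^\kappa=\mu$. A set is \emph{small} if it has size less
than $\kappa$.

Let $\Q$ be the poset of small partial functions from $\mu\times\mu$ to $\kappa$.
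It is $\kappa^+$-cc and adds no small sets of ordinals. Let
$g:\mu\times\mu\to\kappa$ be the generic function over the ground model $V$. In
a pair $(\alpha,\beta)$, we call $\alpha$ the \emph{row} and $\beta$ the
\emph{column}. A condition \emph{uses} a row or a column if it has an entry
there. For $J\subseteq\mu$ in $V$, let $\Q_J$ consist of the conditions with
domain in $J\times J$, and put $g_J=g\res(J\times J)$.

In $V$, fix a map $\ell:\mu\to\mu$ all of whose fibres have size $\mu$. We call
$\ell(\alpha)$ the \emph{level} of the row $\alpha$, and we put
\[
R_\xi=\{\alpha<\mu:\ell(\alpha)<\xi\}\quad(\xi\leq\mu),
\qquad E=\{\gamma<\mu:\cf\gamma=\kappa\}.
\]
Let $(\gamma_\beta,J_\beta,\dot r_\beta)$, $\beta<\mu$, list all triples
$(\gamma,J,\dot r)$ in which $\gamma\in E$, $J\subseteq R_\gamma$,
$|J|\leq\kappa$, and $\dot r$ is a nice name for a subset of $J$, viewed as a
function $J\to2$. We call $\gamma_\beta$ the level of the column $\beta$. In
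$V[g]$, define $h_\beta\in2^\mu$ by
\[
h_\beta(\alpha)=
\begin{cases}
r_\beta(\alpha)&\text{if }\alpha\in J_\beta,\\
\text{the parity of }g(\alpha,\beta)&\text{if }\alpha\in R_{\gamma_\beta}\setminus J_\beta,\\
0&\text{if }\alpha\notin R_{\gamma_\beta},
\end{cases}
\]
and let $H=\hull{h_\beta:\beta<\mu}$. The choice of the list gives the following
property.
\begin{enumerate}
\item[(S)] Let $\gamma\in E$, let $J\in V$ be a set of at most $\kappa$ rows, and
let $w:J\to2$ in $V[g]$ vanish outside $R_\gamma$. Then $h_\beta\res J=w$ for
some column $\beta$ of level $\gamma$.
\end{enumerate}

Call $J\subseteq\mu$ \emph{admissible} if $J\in V$, $|J|=\kappa$, and, for each
$\beta\in J$, we have $J_\beta\subseteq J$ and $\dot r_\beta$ is a $\Q_J$-name.
By the chain condition, every $\kappa$-sequence of elements of $\mu$ in $V[g]$
has, for some admissible $J$, a $\Q_J$-name all of whose possible terms lie in
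$J$. If $J$ is admissible and $\beta\in J$, then $h_\beta\res J$ has a
$\Q_J$-name. On the other hand, the values of $h_\beta$ on
$R_{\gamma_\beta}\setminus J$ are read directly from the part of $g$ that is
generic over $V[g_J]$.

The following lemma says that any small set of rows can be imitated inside a
fixed admissible set. We add a symbol $*$ and put $h_\beta(*)=0$.

\begin{lemma}\label{reflect}
In $V[g]$, assign a small set $Y_I$ of columns to each small set $I$ of rows.
Then there is an admissible $J$ with the following property. For every small
$I$, there are a small $I'\subseteq J$ and a map $\pi:I\to I'\cup\{*\}$ such that
\[
h_\beta(\alpha)=h_\beta(\pi(\alpha))\qquad(\alpha\in I,\ \beta\in Y_{I'}).
\]
\end{lemma}

\begin{proof}
Fix a name for the assignment. In $V$, take an elementary submodel $P$ of a large
$H(\chi)$ that contains this name and the objects above, such that
$|P|=\kappa\subseteq P$ and $P$ is closed under small sequences. Then
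$J=P\cap\mu$ is admissible. For small $I'\subseteq J$, the set $Y_{I'}$ is
decided by conditions in $\Q_J$ and is forced to be a subset of $J$.

Fix a small $I$ and a condition $p$. We find an extension of $p$ that forces the
conclusion for $I$. Let $Y$ be the set of columns in $J$ used by $p$. We may
assume that $p$ is defined on $(I\setminus J)\times Y$.

Let $\pi$ be the identity on $I\cap J$. If $\alpha\in I\setminus J$ and
$\ell(\alpha)\geq\sup J$, put $\pi(\alpha)=*$; in this case $h_\beta(\alpha)=0$
for all $\beta\in J$. For any other $\alpha\in I\setminus J$, let $\xi$ be the
least element of $J$ that is $\geq\ell(\alpha)$. Either $\xi=\ell(\alpha)$ or
$\cf\xi>\kappa$. In both cases,
\begin{equation}\label{samelevel}
\ell(\alpha)<\gamma_\beta\iff\xi<\gamma_\beta\qquad(\beta\in J).
\end{equation}
By elementarity, $J$ contains $\kappa$ rows of level $\xi$ outside
$\bigcup_{\beta\in Y}J_\beta$. Let $\pi(\alpha)$ be one of them that is not in $I$
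and is not used by $p$, making distinct choices for distinct $\alpha$. Put
$I'=\pi[I]\setminus\{*\}$.

Extend $p$ to $p_1$ by setting $p_1(\pi(\alpha),\beta)=p(\alpha,\beta)$ for
$\beta\in Y$ and $\alpha\in I\setminus J$ with $\pi(\alpha)\neq*$. Choose
$r\in\Q_J$ below $p_1\res(J\times J)$ that decides $Y_{I'}$ to be some $Y'$ and
decides $h_\beta\res I'$ for all $\beta\in Y'$. The condition $p_1\cup r$ has no
entries in $(I\setminus J)\times(Y'\setminus Y)$. At each such pair
$(\alpha,\beta)$, enter the decided value of $h_\beta(\pi(\alpha))$. By
\eqref{samelevel}, the resulting condition is as required.
\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{s3}

First perform Laver's preparation \cite{La} for $\rho$, and then the preparation
for $\kappa$ starting above $\rho$. This forcing has size $\kappa$ and preserves
the assumptions on $\mu$. Call the resulting model $V$, and carry out the
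construction of Section~\ref{s2} over it. The second preparation and $\Q$ are
$\rho$-directed closed, and $\Q$ is $\kappa$-directed closed. Hence both $\rho$
and $\kappa$ are supercompact in $V[g]$. We work in $V[g]$ until
Subsection~\ref{final}.

\subsection{The Dual Group}

Let $A$ be the group of homomorphisms $a:2^\mu\to2$ such that $a(x)$ depends only
on $x\res I$ for some small $I$. Thus $A$ is the direct limit of the groups
$\Hom(2^I,2)$. Since $\Q$ adds no small sets, we may regard $A$ as an element of
$V$. For $J\subseteq\mu$, let $A_J$ consist of the elements for which $I$ can be
taken inside $J$. Then $|A|=\mu$, and $A_J$ is small if $J$ is small. If
$|J|\leq\lambda$, where $\lambda\in\{\kappa,\kappa^+\}$, then $|A_J|\leq\lambda$.

For $a\in A$, define $\hat a\in2^\mu$ by $\hat a(\beta)=a(h_\beta)$. By (S), the
map $a\mapsto\hat a$ is injective. A \emph{basic set} is a set of the form
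\[
[\varepsilon]=\{a\in A:\varepsilon\subseteq\hat a\},
\]
where $\varepsilon$ is a partial function from $\mu$ to $2$ of size less than
$\rho$. The basic sets generate the \emph{$\rho$-topology} of $A$.

For $\gamma\in E$, put
\[
A^\gamma=\{a\in A:\hat a(\beta)=0\text{ whenever }\gamma_\beta\leq\gamma\}.
\]
By (S), these are the elements that vanish on $2^{R_\gamma}$. For
$\Gamma\subseteq E$, let $A^\Gamma=\bigcap_{\gamma\in\Gamma}A^\gamma$, with
$A^\emptyset=A$, and write $A^{<\gamma}=A^{E\cap\gamma}$. Note that $A^E=\{0\}$.
Using the decomposition $A=A_J\oplus A_{\mu\setminus J}$, we see that
$a\in A_J+A^\gamma$ if and only if the second component of $a$ lies in
$A^\gamma$. Hence
\begin{equation}\label{split}
\begin{gathered}
a\in A_J+A^\gamma\iff a\text{ vanishes on }2^{R_\gamma\setminus J},\\
\bigcap_{\gamma\in\Gamma}(A_J+A^\gamma)=A_J+A^\Gamma.
\end{gathered}
\end{equation}

\begin{lemma}\label{kLind}
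Every cover of $A$ by basic sets has a subcover of size at most $\kappa$.
\end{lemma}

\begin{proof}
For each $a\in A$, choose a member $[\varepsilon_a]$ of the cover that contains
$a$. Apply Lemma~\ref{reflect} to the sets
$Y_I=\bigcup_{a\in A_I}\dom\varepsilon_a$ to obtain $J$. Given a small $I$ and
$a\in A_I$, take $I'$ and $\pi$ as in that lemma. Define $a'\in A_{I'}$ by
$a'(x)=a(x\circ\pi)$, where $x(*)=0$. Then $\hat a$ and $\widehat{a'}$ agree on
$Y_{I'}$, so $a\in[\varepsilon_{a'}]$. Thus the sets $[\varepsilon_{a'}]$ with
$a'\in A_J$ cover $A$.
\end{proof}

The next lemma is the source of the gaps.

\begin{lemma}\label{dich}
Let $N\leq A$ be closed in the $\rho$-topology, and let $\gamma\in E$. If
$|A^{<\gamma}:N|\geq\kappa$, then $N\subseteq A_J+A^\gamma$ for some $J$ of size
$\kappa$.
\end{lemma}

\begin{proof}
We recursively choose $b_\xi\in A^{<\gamma}$ and $Y_\xi\in[\mu]^{<\rho}$, for
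$\xi<\kappa$, such that $\hat b_\xi$ vanishes on $\bigcup_{\eta<\xi}Y_\eta$ and
\[
\hat b_\xi\res Y_\xi\notin\{\hat a\res Y_\xi:a\in N\}.
\]
This is possible because $N$ is closed and the elements of $A^{<\gamma}$ that
vanish on a given small set of columns form a subgroup of small index.

Since $\kappa$ is inaccessible, we may thin out the sequence so that the $Y_\xi$
form a $\Delta$-system, with increasing enumerations
$Y_\xi=\{\beta(\xi,i):i<\theta\}$ of one length, and with the root in the same
positions. We may also assume that these enumerations carry
$\{\hat a\res Y_\xi:a\in N\}$ to one subgroup $N^*\leq2^\theta$, and carry
$\hat b_\xi\res Y_\xi$ to one element $b\in2^\theta\setminus N^*$. By
construction, $b$ vanishes at the root positions. If $b(i)=1$, then every column
$\beta(\xi,i)$ has level at least $\gamma$.

Choose an admissible $J$ containing all $Y_\xi$ such that
$\langle Y_\xi:\xi<\kappa\rangle\in V[g_J]$. Suppose that
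$a\in N\setminus(A_J+A^\gamma)$, and let $a\in A_I$ with $I$ small. By
\eqref{split}, there is $v\in2^{(I\cap R_\gamma)\setminus J}$ with $a(v)=1$.

In $V[g_J]$, there is a set $S\subseteq\kappa$ of size $\kappa$ on which
$\langle h_{\beta(\xi,i)}\res(I\cap J):i<\theta\rangle$ does not depend on $\xi$.
Any condition for adding the rest of $g$ leaves unused the non-root columns of
$Y_\zeta$ and $Y_{\zeta'}$ for some distinct $\zeta,\zeta'\in S$. By genericity,
there are therefore distinct $\zeta,\zeta'\in S$ such that, at every non-root
position $i$, the function $h_{\beta(\zeta,i)}$ equals $b(i)v$ on $I\setminus J$
and $h_{\beta(\zeta',i)}$ vanishes on $I\setminus J$.

For every $i<\theta$, the sum $h_{\beta(\zeta,i)}+h_{\beta(\zeta',i)}$ now agrees
with $b(i)v$ on $I$. Thus
\[
\hat a(\beta(\zeta,i))+\hat a(\beta(\zeta',i))=b(i)\qquad(i<\theta).
\]
So $b$ is a sum of two elements of $N^*$, a contradiction.
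\end{proof}

\subsection{The Choice of a Measure}

\begin{lemma}\label{measure}
In $V[g]$ there is a normal measure $U$ on $\kappa$ with the following
properties.
\begin{enumerate}
\item[(a)] The pointwise $U$-limit of every $\kappa$-sequence in $H$ belongs to
$H$.
\item[(b)] If $\mathcal O_\xi$, $\xi<\kappa$, are covers of $A$ by basic sets,
then there are $\mathcal V_\xi\subseteq\mathcal O_\xi$ of size less than $\rho$
such that each $a\in A$ belongs to $\bigcup\mathcal V_\xi$ for $U$-almost all
$\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:V[g]\to M_1$ be an elementary embedding with critical point $\kappa$ such
that $j(\kappa)>2^\mu$ and $M_1$ is closed under sequences of length $2^\mu$. We
have $M_1=M[j(g)]$, where $M$ is the image of $V$ under $j$ and $j(g)$ is
$j(\Q)$-generic over $M$. All forcing below is with $j(\Q)$ over $M$.

By elementarity, $j(\Q)$ consists of all partial functions from
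$j(\mu)\times j(\mu)$ to $j(\kappa)$ that belong to $M_1$ and have size less than
$j(\kappa)$ there. So the union of a descending sequence of at most $2^\mu$
conditions from $V[g]$ is a condition. Let $m_0$ be the condition with entries
$m_0(j(\alpha),j(\beta))=g(\alpha,\beta)$ for $\alpha,\beta<\mu$.

If $m\leq m_0$, then overwriting $j(g)$ by $m$ gives another $M$-generic function
that extends $m_0$ and generates $M_1$. Hence $j\res V$ lifts to an elementary
embedding $j_m:V[g]\to M_1$ for which the statements forced by $m$ hold; see
\cite{Cu}. We shall find $m$ such that
\[
U=\{X\subseteq\kappa:\kappa\in j_m(X)\}
\]
satisfies (a) and (b). This $U$ is automatically a normal measure in $V[g]$.

\medskip\noindent\emph{Step 1: Traces.}
For $\beta<j(\mu)$, let $\dot h^*_\beta$ and $\gamma^*_\beta$ be the $\beta$th
terms of the images under $j$ of $\langle\dot h_\eta:\eta<\mu\rangle$ and
$\langle\gamma_\eta:\eta<\mu\rangle$. A condition \emph{gives $\beta$ the trace}
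$x\in2^\mu$ if it forces $\dot h^*_\beta(j(\alpha))=x(\alpha)$ for all
$\alpha<\mu$. A condition $m\leq m_0$ is \emph{tame} if it gives a trace in $H$
to each column that it uses. The condition $m_0$ is tame, since it gives
$j(\beta)$ the trace $h_\beta$. Descending unions of at most $2^\mu$ tame
conditions are tame.

Let $\delta_\beta$ be the least $\delta\leq\mu$ with
$j(\delta)\geq\gamma^*_\beta$. The row $j(\alpha)$ has level below
$\gamma^*_\beta$ exactly when $\alpha\in R_{\delta_\beta}$. So every trace of
$\beta$ lies in $2^{R_{\delta_\beta}}$. Moreover, $\cf\delta_\beta\geq\kappa$.
Otherwise $\delta_\beta$ would be a successor or a continuity point of $j$, and
hence $\gamma^*_\beta=j(\delta_\beta)$. This is impossible because
$\gamma^*_\beta$ has cofinality $j(\kappa)$ in $M$.

Let $J$ be admissible, and let $w:J\to2$ vanish outside $R_{\delta_\beta}$. As
$\cf\delta_\beta\geq\kappa$, there is $\gamma\in E$ with
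$\gamma\leq\delta_\beta$ and $J\cap R_{\delta_\beta}\subseteq R_\gamma$. By (S),
the set
\[
H(\delta_\beta,w)=\{x\in H\cap2^{R_{\delta_\beta}}:x\res J=w\}
\]
is non-empty. It is a coset of $H\cap2^{R_{\delta_\beta}\setminus J}$.

\medskip\noindent\emph{Step 2: Extending tame conditions.}
Let $m$ be tame, let $J$ be admissible, and let $r\in j(\Q_J)$ be compatible with
$m$. We construct a tame $m'\leq m,r$ whose new entries all lie in columns from
$j(J)$.

Working in $M_1$, use the closure of $j(\Q_J)$ to extend
$r\cup m\res(j(J)\times j(J))$ in $\omega$ steps to a condition $r'\in j(\Q_J)$
with the following property. For every column $\beta$ used by $r'$, the condition
$r'$ decides the function
\[
w_\beta:J\to2,\qquad w_\beta(\alpha)=\dot h^*_\beta(j(\alpha)).
\]
For each $\beta$ used by $r'$ but not by $m$, choose
$x_\beta\in H(\delta_\beta,w_\beta)$. Extend $m\cup r'$ to $m'$ by putting
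\[
m'(j(\alpha),\beta)=x_\beta(\alpha)\qquad(\alpha\in\mu\setminus J).
\]
These positions were empty. Since $j(J)$ is admissible in $M$, the condition $m'$
gives $\beta$ the trace $x_\beta$, so it is tame.

To ensure that $m'\in M_1$, we choose $x_\beta$ as a function of
$(\delta_\beta,w_\beta)$. There are at most $\mu$ such pairs, so this function
belongs to $M_1$. For fewer than $\rho$ of the new columns, we may instead
prescribe $x_\beta\in H(\delta_\beta,w_\beta)$ freely.

\medskip\noindent\emph{Step 3: One limit.}
Let $m$ be tame, and let $\varphi:\kappa\to\mu$ belong to $V[g]$. Choose an
admissible $J$ and a $\Q_J$-name $\dot\varphi$ whose possible values lie in $J$.
There is $r\in j(\Q_J)$, compatible with $m$, that forces
$j(\dot\varphi)(\kappa)=\beta$ for some column $\beta$ used by $r$. Step~2 gives a
tame $m'\leq m,r$, which gives $\beta$ a trace $x\in H$. For the measure derived
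from any extension of $m'$, the limit of
$\langle h_{\varphi(\xi)}:\xi<\kappa\rangle$ is $x$.

\medskip\noindent\emph{Step 4: One sequence of covers.}
Let $m$ be tame, and let
$\mathcal O_\xi=\{[\varepsilon_{\xi,i}]:i<\kappa\}$ be a cover of $A$ for each
$\xi<\kappa$. Choose an admissible $J$ and a $\Q_J$-name $\dot\varepsilon$ for
this array, with all possible domains contained in $J$. Put
$\dot\varepsilon^*_i=j(\dot\varepsilon)_{\kappa,i}$. Then $m_0$ forces that the
sets $[\dot\varepsilon^*_i]$, $i<j(\kappa)$, cover $j(A)$. Let $Z=\Hom(H,2)$,
which has size at most $2^\mu$.

\smallskip
\noindent\textbf{Claim.} \emph{For every $z\in Z$, there are a tame $m'\leq m$
with new entries only in columns from $j(J)$, an index $i$, and a function
$\varepsilon^*$, such that $m'$ forces $\dot\varepsilon^*_i=\varepsilon^*$ and
gives each $\beta\in\dom\varepsilon^*$ a trace $x_\beta\in H$ with
$z(x_\beta)=\varepsilon^*(\beta)$.}
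\smallskip

Let $S$ be the union of those groups $2^{R_\delta\setminus J}$, $\delta\leq\mu$,
for which $z$ vanishes on $H\cap2^{R_\delta\setminus J}$. These groups form a
chain, so $S$ is a subgroup and $z$ vanishes on $H\cap S$. Extend $z$ to a
homomorphism $\tilde z:2^\mu\to2$ that vanishes on $S$. By the closure of $M_1$,
the formula
\[
a^*(y)=\tilde z\bigl(\langle y(j(\alpha)):\alpha<\mu\rangle\bigr)
\]
defines an element $a^*$ of $j(A)$, depending on the set of rows $j[\mu]$.

Choose $m_1\leq m$, $i$, and $\varepsilon^*$ such that $m_1$ forces
$\dot\varepsilon^*_i=\varepsilon^*$ and $a^*\in[\varepsilon^*]$. Then
$\dom\varepsilon^*$ is a subset of $j(J)$ of size less than $\rho$. We may assume
that $m_1$ gives each $\beta\in\dom\varepsilon^*$ a trace $t_\beta\in2^\mu$, and
that $r=m_1\res(j(J)\times j(J))$ uses each such $\beta$. Thus
$\tilde z(t_\beta)=\varepsilon^*(\beta)$. The condition $r$ alone forces
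$\dot\varepsilon^*_i=\varepsilon^*$ and decides $w_\beta=t_\beta\res J$.

Apply Step~2 to $m$ and $r$. Let $\beta\in\dom\varepsilon^*$. If $m$ uses $\beta$,
then its trace is $t_\beta\in H$, and $z(t_\beta)=\varepsilon^*(\beta)$. Otherwise
we may prescribe any $x_\beta\in H(\delta_\beta,w_\beta)$. If $z$ does not vanish
on $H\cap2^{R_{\delta_\beta}\setminus J}$, then it takes both values on this
coset, and we choose $x_\beta$ with $z(x_\beta)=\varepsilon^*(\beta)$. If $z$
does vanish there, then any choice satisfies
$x_\beta-t_\beta\in2^{R_{\delta_\beta}\setminus J}\subseteq S$, and so
$z(x_\beta)=\tilde z(t_\beta)=\varepsilon^*(\beta)$. This proves the Claim.

Apply the Claim successively to all $z\in Z$, taking unions at limits. For each
$z$, let $i_z$, $\varepsilon^*_z$, and the traces $x_\beta$ be as in the Claim,
and put
\[
O_z=\{z'\in Z:z'(x_\beta)=\varepsilon^*_z(\beta)\text{ for all }\beta\in\dom\varepsilon^*_z\}.
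\]
Then $z\in O_z$, and $O_z$ is defined by fewer than $\rho$ coordinates of the
closed subset $Z$ of $2^H$. Since $\rho$ is strongly compact, there is
$Z_0\subseteq Z$ of size less than $\rho$ such that the sets $O_z$, $z\in Z_0$,
cover $Z$. Let $u^*=\{i_z:z\in Z_0\}$.

Fix a surjection $e:\kappa\to[\kappa]^{<\rho}$ in $V$, and take $\eta<j(\kappa)$
with $j(e)(\eta)=u^*$. Choose $t<\mu$ such that the current condition has no
entry at $(\kappa,j(t))$; Step~5 explains why such a $t$ exists. Enter $\eta$
there. This preserves tameness, because $m_0$ already uses the column $j(t)$.
Define
\[
\mathcal V_\xi=\{[\varepsilon_{\xi,i}]:i\in e(g(\xi,t))\}.
\]

Let $a\in A$, and choose $z\in Z_0$ with $a\res H\in O_z$. Since $a$ depends on a
small set of rows, the value of $j(a)$ at a column with trace $x$ is $a(x)$. So
our condition forces $j(a)\in[\dot\varepsilon^*_{i_z}]$, where $i_z\in u^*$. For
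the measure derived from any extension of this condition, it follows that
$a\in\bigcup\mathcal V_\xi$ for almost all $\xi$.

\medskip\noindent\emph{Step 5: The recursion.}
Since $\mu^\kappa=\mu$ in $V[g]$, there are only $\mu$ functions $\varphi$ as in
Step~3 and arrays as in Step~4. Treat them in a recursion of length $\mu$,
starting with $m_0$ and taking unions at limits.

The condition $m_0$ has no entries in row $\kappa$. Each stage adds entries only
in the columns from one set $j(J)$ and in one further column $j(t)$. Since
$j(t)\in j(J)$ if and only if $t\in J$, fewer than $\mu$ of the positions
$(\kappa,j(t))$ are occupied at any stage. So Step~4 can always be completed.

Let $m$ be the union of all these conditions, and let $U$ be the derived measure.
Any $\kappa$-sequence in $H$ is, on a set in $U$, a sum of finitely many
sequences of generators, so (a) follows from Step~3. Property (b) follows from
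Step~4 and Lemma~\ref{kLind}.
\end{proof}

\subsection{The Final Model}\label{final}

Let $\mathbb P$ be Prikry forcing with $U$, and let
$\mathbb C=\operatorname{Col}(\omega,{<}\rho)$. Let $W$ be a generic extension of
$V[g]$ by $\mathbb P\times\mathbb C$. We write conditions as $(s,B,q)$, where $s$
is a stem, $B\in U$, and $q\in\mathbb C$.

Conditions with the same $s$ and $q$ are compatible, and there are $\kappa$ such
pairs. The forcing $\mathbb P$ adds no bounded subsets of $\kappa$, so
$\mathbb C$ is $\rho$-cc after forcing with $\mathbb P$. In $W$ we have
$\rho=\omega_1$ and $\cf\kappa=\omega$. All cardinals $\geq\rho$ are preserved,
and regular cardinals above $\kappa$ remain regular.

We keep the group $A$ and its subgroups as they were defined in $V[g]$. In $W$,
give $A$ the group topology with basic neighbourhoods of zero
\[
\{a\in A:\hat a\res F=0\},\qquad F\subseteq\mu\text{ countable in }W.
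\]
Then $A$ is a Hausdorff $P$-group. Property (a) of $U$ lets us compare this
topology with the $\rho$-topology.

\begin{lemma}\label{names}
Let $\dot F$ be a name for a countable subset of $\mu$, and let $s$ be a stem.
There is $Y(\dot F,s)\in[\mu]^{<\rho}$ in $V[g]$ such that, whenever $\hat a$
vanishes on $Y(\dot F,s)$, some condition $(s,B,\emptyset)$ forces that $\hat a$
vanishes on $\dot F$.
\end{lemma}

\begin{proof}
By the $\rho$-cc of $\mathbb C$, the set $\dot F$ is forced to be covered by a set
of size less than $\rho$ from the Prikry extension. The size of this set is
decided by a condition with stem $s$. So there are $\theta<\rho$ and
$\mathbb P$-names $\dot\beta_i$, $i<\theta$, for elements of $\mu$, such that some
$(s,B_0,\emptyset)$ forces $\dot F\subseteq\{\dot\beta_i:i<\theta\}$.

Fix $i$. By the strong Prikry property, there are $n<\omega$, $B_i\in U$, and
$\varphi_i:\kappa^n\to\mu$ such that the extension of $(s,B_i)$ by any increasing
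$n$-tuple $t$ from $B_i$ forces $\dot\beta_i=\varphi_i(t)$. By
Lemma~\ref{measure}(a), the iterated $U$-limit
\[
x_i=\lim_{\xi_1}\cdots\lim_{\xi_n}h_{\varphi_i(\xi_1,\ldots,\xi_n)}
\]
belongs to $H$. Write each $x_i$ as a finite sum of generators, and let
$Y(\dot F,s)$ be the set of all columns occurring in these sums.

Suppose that $\hat a$ vanishes on $Y(\dot F,s)$, so that $a(x_i)=0$ for all $i$.
Since $a$ depends on a small set of rows, it commutes with $U$-limits. By
normality, there is $B_i'\in U$ such that $\hat a(\varphi_i(t))=0$ for all
increasing $n$-tuples $t$ from $B_i'$. Hence $(s,B_i\cap B_i')$ forces
$\hat a(\dot\beta_i)=0$. Take $B=B_0\cap\bigcap_{i<\theta}(B_i\cap B_i')$.
\end{proof}

\begin{proposition}\label{Lind}
In $W$, the group $A$ is Lindel\"of.
\end{proposition}

\begin{proof}
Given a name for an open cover, choose for each $a\in A$ a name $\dot F_a$ for a
countable set such that the neighbourhood
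$\dot O_a=\{b:\hat b\res\dot F_a=\hat a\res\dot F_a\}$ is forced to lie in a member
of the cover. For each stem $s$, the basic sets
\[
O_s(a)=[\hat a\res Y(\dot F_a,s)]\qquad(a\in A)
\]
cover $A$ in $V[g]$. Fix $s$ and apply Lemma~\ref{measure}(b) to the covers
belonging to the stems $s^\frown\xi$. We obtain sets $C_{s,\xi}\in[A]^{<\rho}$
such that each $b\in A$ belongs to $\bigcup\{O_{s^\frown\xi}(a):a\in C_{s,\xi}\}$
for $U$-almost all $\xi$.

In $W$, let $C$ be the union of the sets $C_{s,\xi}$ for which $s^\frown\xi$ is an
initial segment of the Prikry sequence. Then $C$ is countable. We claim that the
sets $O_a$, $a\in C$, cover $A$.

Let $b\in A$, and let $(s,B,q)$ be a condition. Choose $\xi\in B$ above $s$ and
$a\in C_{s,\xi}$ with $b\in O_{s^\frown\xi}(a)$. By Lemma~\ref{names} applied to
$b-a$, some extension of $(s,B,q)$ with stem $s^\frown\xi$ forces
$b\in\dot O_a$. It also forces $a\in\dot C$. The claim follows by genericity.
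\end{proof}

We next transfer Lemma~\ref{dich} to $W$.

\begin{proposition}\label{dichW}
In $W$, let $N$ be a closed subgroup of $A$, and let $\gamma\in E$. If
$|A^{<\gamma}:N|>\kappa$, then $N\subseteq A_J+A^\gamma$ for some $J\in V[g]$ of
size at most $\kappa$.
\end{proposition}

\begin{proof}
Let $\dot N$ be a name for $N$ that is forced to be a closed subgroup. For a stem
$s$ and $q\in\mathbb C$, define in $V[g]$ the subgroup
\[
N_{s,q}=\{a\in A:(s,B,q)\Vdash a\in\dot N\text{ for some }B\in U\}.
\]
We first check that $N_{s,q}$ is closed in the $\rho$-topology. Given $a\in A$,
choose a name $\dot F$ for a countable set such that the following is forced: if
$a\notin\dot N$, then no element of $\dot N$ agrees with $a$ on the columns in
$\dot F$. If some $a'\in N_{s,q}$ agrees with $a$ on $Y(\dot F,s)$, then
Lemma~\ref{names} shows that $a\in N_{s,q}$. This proves closedness.

Call $(s,q)$ \emph{large} if $|A^{<\gamma}:N_{s,q}|\geq\kappa$. Applying
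Lemma~\ref{dich} to all large pairs and taking a union, we obtain $J\in V[g]$ of
size at most $\kappa$ such that $N_{s,q}\subseteq A_J+A^\gamma$ for every large
pair.

Some condition $p_0$ in the generic filter forces that certain names $\dot b_i$,
$i<\kappa^+$, denote elements of $A^{<\gamma}$ that are pairwise incongruent
modulo $\dot N$. Given $p\leq p_0$, choose for each $i$ an extension
$(s_i,B_i,q_i)$ of $p$ that decides $\dot b_i=b_i$. For $\kappa^+$ indices $i$,
the pair $(s_i,q_i)$ is the same pair $(s,q)$. Any finitely many conditions with
this pair have a common extension. Hence the corresponding $b_i$ are pairwise
incongruent modulo $N_{s,q}$, and $(s,q)$ is large.

Thus the conditions with a large pair are dense below $p_0$. Every $a\in N$ is
therefore forced into $\dot N$ by such a condition, and so $a\in A_J+A^\gamma$.
\end{proof}

\subsection{The Densities of Closed Subgroups}

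We now work in $W$. Let $G$ be the group of continuous homomorphisms $A\to2$. By
Lemma~\ref{dual} and Proposition~\ref{Lind}, it is $\omega$-bounded and
Fr\'echet--Urysohn. For $\alpha<\mu$, let $e_\alpha\in A$ be evaluation at the
row $\alpha$.

\begin{proposition}\label{gap}
If $L$ is a closed subgroup of $G$ and $d(L)>\kappa^+$, then $d(L)$ is regular.
\end{proposition}

\begin{proof}
Say that $T\subseteq G$ \emph{covers} $\gamma\in E$ if
$T^\perp\subseteq A_J+A^\gamma$ for some $J\in V[g]$ of size at most $\kappa$. In
that case $T$ covers all smaller elements of $E$, and
$|T^\perp:A^\gamma|\leq\kappa$. Let $\Gamma$ be the set of all $\gamma\in E$ that
are covered by some subset of $L$ of size at most $\kappa^+$. It is an initial
segment of $E$.

We first show that $|A^\Gamma:L^\perp|\leq\kappa$. This is clear if $\Gamma=E$.
Otherwise $A^\Gamma=A^{<\gamma}$, where $\gamma=\min(E\setminus\Gamma)$. If the
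index exceeded $\kappa$, then some $T\subseteq L$ of size $\kappa^+$ would satisfy
$|A^{<\gamma}:T^\perp|>\kappa$. By Proposition~\ref{dichW}, $T$ would cover
$\gamma$, a contradiction. Choosing one element of $L$ for each non-zero coset,
we obtain $T_0\subseteq L$ such that
\begin{equation}\label{T0}
|T_0|\leq\kappa\quad\text{and}\quad T_0^\perp\cap A^\Gamma\subseteq L^\perp.
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{If $T\subseteq L$ covers every element of
$\Gamma$, then $d(L)\leq|T|+\kappa^+$.}
\smallskip

We may assume that $T_0\subseteq T$. Let us check that
$|T^\perp:A^\Gamma|\leq\kappa^+$. If $\Gamma$ has a cofinal subset of size at most
$\kappa^+$, then by the chain condition the corresponding sets $J$ are all
contained in one $J^*\in V[g]$ of size $\kappa^+$. By \eqref{split},
$T^\perp\subseteq A_{J^*}+A^\Gamma$, which gives the bound.

If $\cf\Gamma>\kappa^+$, consider the descending chain $T^\perp\cap A^\gamma$,
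$\gamma\in\Gamma$. Each term has index at most $\kappa$ in $T^\perp$, so no term
is preceded by $\kappa^+$ strict decreases. Hence the chain is eventually
constant, and again the bound holds.

By \eqref{T0}, it follows that $|T^\perp:L^\perp|\leq\kappa^+$. We can therefore
add at most $\kappa^+$ elements of $L$ to $T$ so that its annihilator becomes
$L^\perp$. The Claim follows from \eqref{density}.

Put $\theta=\cf\Gamma$. By the definition of $\Gamma$, some subset of $L$ of size
at most $\theta+\kappa^+$ covers every element of $\Gamma$. Since
$d(L)>\kappa^+$, the Claim gives $d(L)\leq\theta$. In particular, $\theta$ is an
uncountable regular cardinal.

Suppose that $L$ has a dense subset $D$ with $|D|<\theta$. For each $x\in D$, the
closed sets
\[
\{a\in T_0^\perp\cap A^\gamma:x(a)=1\}\qquad(\gamma\in\Gamma)
\]
decrease, and their intersection is empty by \eqref{T0}. As $A$ is Lindel\"of, one
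of them is empty. Since $|D|<\theta$, one $\gamma\in\Gamma$ works for all
$x\in D$. Thus
\begin{equation}\label{bound}
T_0^\perp\cap A^\gamma\subseteq D^\perp=L^\perp.
\end{equation}

Let $\gamma'\in\Gamma$ be larger than $\gamma$. Choose $\gamma''\in\Gamma$ above
$\gamma'$ and $J$ of size at most $\kappa$ with
$L^\perp\subseteq A_J+A^{\gamma''}$. The $\mu$ elements $e_\alpha$ with
$\ell(\alpha)=\gamma'$ and $\alpha\notin J$ belong to
$A^{<\gamma'}\subseteq A^\gamma$. By \eqref{split}, they are pairwise incongruent
modulo $L^\perp$, and hence modulo $T_0^\perp$ by \eqref{bound}. So $T_0$ covers
$\gamma'$ by Proposition~\ref{dichW}.

Thus $T_0$ covers every element of $\Gamma$, and the Claim gives
$d(L)\leq\kappa^+$, a contradiction. Therefore $d(L)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
By \eqref{density}, every closed subgroup of $G$ has density at most $|A|=\mu$.
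Each element of $G$ is continuous, so it depends on countably many columns. If
$T\subseteq G$ and $|T|<\mu$, then the levels of all the columns involved are
bounded in $\mu$. For a row $\alpha$ of higher level, $e_\alpha$ is a non-zero
element of $T^\perp$. Hence $d(G)=\mu$.

By Lemma~\ref{regular}, all infinite regular cardinals $\leq\mu$ belong to
$\cd(G)$. By Proposition~\ref{gap}, no singular cardinal above $\kappa$ does.

It remains to consider singular cardinals $\tau\leq\kappa$. Since $\rho$ is
supercompact in $V[g]$, Solovay's theorem gives $\lambda^{<\rho}=\lambda$ there for
all regular $\lambda\geq\rho$; see \cite{Ka}. The forcing $\mathbb P$ adds no
bounded subsets of $\kappa$. Counting nice $\mathbb C$-names, we conclude that
$W$ satisfies $\lambda^\omega\leq\lambda^+$ for every infinite $\lambda<\kappa$. In
particular, $\mathbf{CH}$ holds. Lemma~\ref{singular} now gives $\tau\in\cd(G)$.
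\end{proof}

\section{Proof of Theorem \ref{ThB}}\label{s4}

We use the construction of Section~\ref{s2} with $\kappa=\omega$. Then $\Q$ adds
$\mu$ Cohen reals. We work in $V[g]$ and give $H$ the topology inherited from
$2^\mu$. For a finite set $\sigma$ of columns, put
$h_\sigma=\sum_{\beta\in\sigma}h_\beta$.

\begin{lemma}\label{cluster}
Let $\gamma\in E$, and let $\sigma_n$, $n<\omega$, be finite sets of columns such
that the sets $\{\beta\in\sigma_n:\gamma_\beta\geq\gamma\}$ are pairwise distinct.
Then there are $x\in H$ and a countable $J$ such that every point of
$x+2^{R_\gamma\setminus J}$ is a cluster point of the sequence $(h_{\sigma_n})$.
\end{lemma}

\begin{proof}
Choose an admissible $J$ containing all $\sigma_n$ such that
$\langle\sigma_n:n<\omega\rangle\in V[g_J]$. Fix a free ultrafilter $\mathcal U$
on $\omega$, and put $\sigma_n^\xi=\{\beta\in\sigma_n:\gamma_\beta>\xi\}$. Let
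$\delta$ be the least ordinal such that $\sigma_n^\delta$ has a constant value
$\sigma$ for $\mathcal U$-almost all $n$. By hypothesis, $\delta\geq\gamma$.

We claim that $\delta\in E$. Otherwise $\delta$ is a successor or has uncountable
cofinality. Since only countably many levels occur, and all of them lie in $E$,
there would be $\xi<\delta$ with $\sigma_n^\xi=\sigma_n^\delta$ for all $n$. This
contradicts the minimality of $\delta$.

Let $w$ be the $\mathcal U$-limit of $h_{\sigma_n}\res J$. Whenever
$\sigma_n^\delta=\sigma$, the functions $h_{\sigma_n}$ and $h_\sigma$ agree outside
$R_\delta$. By (S), there is therefore $x\in H$ that agrees with $w$ on $J$ and
with $h_\sigma$ outside $R_\delta$.

Let $x'\in x+2^{R_\delta\setminus J}$, let $I$ be a finite set of rows, and let
$n_0<\omega$. The set
\[
S=\{n\geq n_0:\sigma_n^\delta=\sigma\text{ and }h_{\sigma_n}\res(I\cap J)=w\res(I\cap J)\}
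\]
belongs to both $\mathcal U$ and $V[g_J]$. For $n\in S$, the function
$h_{\sigma_n}$ agrees with $x'$ on $I\setminus I_0$, where
$I_0=(I\cap R_\delta)\setminus J$.

Choose $\xi<\delta$ above the levels of all rows in $I_0$. By the minimality of
$\delta$, the union $\bigcup_{n\in S}\sigma_n^\xi$ is infinite. So any condition
for adding the rest of $g$ leaves unused some column $\beta\in\sigma_n^\xi$ with
$n\in S$. After deciding the other columns of $\sigma_n$ on $I_0$, we can choose
the entries in column $\beta$ so that $h_{\sigma_n}\res I_0=x'\res I_0$. By
genericity, $h_{\sigma_n}\res I=x'\res I$ for some $n\in S$. Since
$R_\gamma\subseteq R_\delta$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Lemma~\ref{cluster} with $\gamma=\min E$ shows that every injective sequence in
$H$ has a cluster point in $H$. Hence $H$ is countably compact.

Suppose that $0\in\overline S$, where $S\subseteq H$. For each finite set $I$ of
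rows, choose a finite set $Y_I$ of columns such that $h_{Y_I}\in S$ and $h_{Y_I}$
vanishes on $I$. Let $J$ be given by Lemma~\ref{reflect}. For every finite $I$,
the corresponding $h_{Y_{I'}}$ vanishes on $I$. So $0$ lies in the closure of the
countable set $\{h_{Y_{I'}}:I'\in[J]^{<\omega}\}$, and $H$ has countable
tightness.

Now let $L$ be an infinite closed subgroup of $H$. In the rest of the proof,
closures are taken in $2^\mu$. For $\gamma\leq\mu$, put
$H_{<\gamma}=\hull{h_\beta:\gamma_\beta<\gamma}$, and let
\[
\Gamma=\{\gamma\in E:|L:H_{<\gamma}|\text{ is infinite}\},
\qquad R=\bigcup_{\gamma\in\Gamma}R_\gamma .
\]
The set $\Gamma$ is a non-empty initial segment of $E$. Let $\gamma_0$ be the
least element of $(E\cup\{\mu\})\setminus\Gamma$. There is a finite subgroup $F$
with $L\subseteq F+H_{<\gamma_0}\subseteq F+2^R$. We show that $d(L)=\theta$,
where $\theta=\max\{\omega,\cf\Gamma\}$.

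For each $\gamma\in\Gamma$, Lemma~\ref{cluster} gives a countable subgroup of $L$
whose closure contains $2^{R_\gamma\setminus J}$ for some countable $J$. Taking a
union over a cofinal subset of $\Gamma$, we obtain a subgroup $D\leq L$ and a set
$J$, both of size at most $\theta$, such that
$2^{R\setminus J}\subseteq\overline D$. The compact group $\overline L/\overline D$
is a quotient of a subgroup of $(F+2^R)/2^{R\setminus J}$, so it has weight at
most $\theta$. Hence at most $\theta$ elements of $L$ have dense image in it.
Together with $D$, they generate a dense subgroup of $L$. Thus $d(L)\leq\theta$.

If $\theta>\omega$, then any subset of $L$ of size less than $\theta$ is contained
in the closed subgroup $F+2^{R_\gamma}$ for some $\gamma\in\Gamma$. Such a subset
is not dense. Indeed, for $\gamma'>\gamma$ in $\Gamma$, the group $\overline L$
contains $2^{R_{\gamma'}\setminus J}$ for some countable $J$, and this group has
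infinite image modulo $2^{R_\gamma}$. So $d(L)=\theta$, which is regular and at
most $\mu$.

Finally, $H$ is dense in $2^\mu$ by (S), so for $L=H$ we have $\Gamma=E$ and
$d(H)=\mu$. By Lemma~\ref{regular}, every infinite regular cardinal $\leq\mu$
belongs to $\cd(H)$.
\end{proof}

We have not tried to minimize the large cardinals in Theorem~\ref{ThA}, and the
first gap it produces is a very large cardinal. By \cite{PZ}, the $\omega$-bounded
case admits no gap at $\aleph_\omega$. This suggests the following question.

\begin{question}
Is it consistent that some $\omega$-bounded group of countable tightness has a gap
at $\aleph_{\omega+\omega}$? What is the exact consistency strength of the
existence of such a group with a gap anywhere?
\end{question}

\end{document}
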